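\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\SA}{\operatorname{SNA}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Polyhedral and non-separable spaces in $\SA(M)$]{Polyhedral and non-separable spaces in the set of strongly norm-attaining Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every infinite metric space $M$, the set $\SA(M)$ of strongly norm-attaining Lipschitz functions contains almost isometric copies of all separable polyhedral Banach spaces. Up to isomorphism, no other Banach space has this property. The copies can be taken isometric whenever $M$ is uncountable. For an uncountable cardinal $\kappa$, the space $c_0(\kappa)$ embeds in $\SA(M)$ for every $M$ of density $\mu$ if and only if $\lambda^{\aleph_0}<\mu$ for all $\lambda<\kappa$. Finally, every Banach space embeds isometrically in $\SA(M)$ once the density of $M$ is large enough.
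\end{abstract}

\maketitle

\section{Introduction}

For a metric space $M$ with a base point $0$, let $\Lip(M)$ be the Banach space of Lipschitz functions $f\colon M\to\mathbb R$ with $f(0)=0$, normed by
$$\|f\|=\sup\left\{\frac{|f(u)-f(v)|}{d(u,v)}: u,v\in M,\ u\neq v\right\}.$$
The functions for which this supremum is attained are called \emph{strongly norm-attaining}, and they form the set $\SA(M)$. We are interested in the closed linear subspaces of $\Lip(M)$ that lie inside $\SA(M)$.

Their study was begun by Kadets and Rold\'an \cite{KR}, who found the following restriction: if $M$ is $\sigma$-precompact, then every such subspace is separable and isomorphic to a polyhedral space \cite[Theorem 3]{KR}. Answering two of their questions, Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete \cite{AMRT} proved that $\SA(M)$ contains an isomorphic copy of $c_0$ for every infinite complete $M$.

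Dantas, Medina, Quilis and Rold\'an \cite{DMQR} then showed that the copy can be taken isometric when $M$ is not uniformly discrete, and gave countable uniformly discrete spaces for which it cannot \cite[Theorems 4.1, 4.2 and 4.4]{DMQR}. They also obtained an isometric copy of $c_0(\kappa)$ when the set of cluster points of $M$ has infinite density $\kappa$ \cite[Theorem 5.2]{DMQR}. Choi, Jung, Lee and Rold\'an \cite{CJLR} added further sufficient conditions for isometric copies, and further counterexamples.

These results leave a gap between $c_0$ and the class of separable polyhedral spaces. They also produce no non-separable subspace for a general discrete $M$, although $\Lip(M)$ itself always contains an isomorphic copy of $\ell_\infty(\dens M)$ \cite{HN}. This suggests the following problem.

\begin{question}
Which Banach spaces embed in $\SA(M)$ for every infinite $M$? Does $\SA(M)$ always contain $c_0(\dens M)$?
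\end{question}

Our answer rests on the following theorem, in which $M$ need not be complete.

\begin{maintheorem}
Let $M$ be an infinite pointed metric space and let $\eps>0$.
\begin{enumerate}
\item[(a)] $\SA(M)$ contains a $(1+\eps)$-isomorphic copy of every separable polyhedral Banach space.
\item[(b)] If $M$ is uncountable, then $\SA(M)$ contains an isometric copy of every separable polyhedral Banach space, and in particular of $c_0$.
\item[(c)] If $\kappa$ is an uncountable cardinal and $\dens M>\lambda^{\aleph_0}$ for every $\lambda<\kappa$, then $\SA(M)$ contains a $(1+\eps)$-isomorphic copy of $c_0(\kappa)$.
\item[(d)] If $\lambda$ is an infinite cardinal and $\dens M>2^\lambda$, then $\SA(M)$ contains isometric copies of $c_0(\lambda^+)$ and of every Banach space of cardinality at most $\lambda^+$.
\end{enumerate}
\end{maintheorem}

Part (a) covers, for instance, an isomorph of $C[0,\omega^\omega]$, which does not embed in $c_0$. Together with the restriction of Kadets and Rold\'an, it settles the first half of the Question.

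\begin{corollary}\label{cor:poly}
For a Banach space $Y$ the following are equivalent:
\begin{enumerate}
\item $Y$ embeds isomorphically in $\SA(M)$ for every infinite $M$;
\item $Y$ embeds isomorphically in $\SA(M)$ for some infinite $\sigma$-precompact $M$;
\item $Y$ is separable and isomorphic to a polyhedral space.
\end{enumerate}
\end{corollary}

The cardinal condition in (c) is also necessary, as we show in Proposition \ref{prop:tree}.

\begin{corollary}\label{cor:card}
Let $\kappa$ be an uncountable cardinal and $\mu$ an infinite cardinal. Then $c_0(\kappa)$ embeds isomorphically in $\SA(M)$ for every (equivalently, every complete) metric space $M$ of density $\mu$ if and only if $\lambda^{\aleph_0}<\mu$ for all $\lambda<\kappa$.
\end{corollary}

So the second half of the Question has a negative answer for densities $\aleph_1$ and $\mathfrak c$, and a positive one for density $\mathfrak c^+$. Moreover, by (b) and \cite[Theorem 4.2]{DMQR}, an infinite complete $M$ for which $\SA(M)$ has no isometric copy of $c_0$ must be countable and uniformly discrete. For spaces that are not uniformly discrete, (a) and (b) follow quickly from \cite{DMQR}; their substance is the uniformly discrete case.

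Section \ref{sec:notation} describes two metric configurations that yield isometric embeddings, and Section \ref{sec:main} contains the proofs. We first show by a counting argument that, in the absence of these configurations, $M$ has many disjoint pairs of isolated points that are close to each other (Proposition \ref{prop:dichotomy}). Functions supported on such pairs give (c) and (a). For (b) we build a configuration one pair at a time; an obstruction to continuing would produce a strictly increasing $\omega_1$-sequence of real numbers. Part (d) comes from the Erd\H os--Rado argument. We end with examples that show the sharpness of the hypotheses.

\section{Notation and preliminary results}\label{sec:notation}

Banach spaces are real. We identify functions on $M$ that differ by a constant, so the base point plays no role. The \emph{slope} of $f$ at $(u,v)$ is $|f(u)-f(v)|/d(u,v)$. We write $B(x,r)$ for the open ball and, as in \cite{AMRT},
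$$R(x)=\inf\{d(x,y):y\in M,\ y\neq x\}.$$
Thus $d(u,v)\geq\max\{R(u),R(v)\}$ for $u\neq v$.

A \emph{pair} is a set with two elements, and a \emph{graph} is a set of pairs, called its edges. A \emph{matching} is a set of pairwise disjoint edges, and a \emph{cover} is a set of points that meets every edge. Let $\kappa$ be infinite. A graph with no matching of size $\kappa$ has a cover of size less than $\kappa$, namely the union of a maximal matching. A graph with a matching of size $\kappa$ still has one after fewer than $\kappa$ points are deleted.

A Banach space is \emph{polyhedral} if the unit ball of each of its finite-dimensional subspaces is a polytope. A \emph{boundary} of $Y$ is a subset of $B_{Y^*}$ that contains, for each $y\in Y$, a functional $b$ with $b(y)=\|y\|$. By theorems of Fonf \cite{Fonf80,Fonf00}, every separable polyhedral space has a countable boundary, and every space with a countable boundary is separable and isomorphic to a polyhedral space. Clearly $c_0(\kappa)$ has a boundary of size $\kappa$, and every $Y$ has one of size at most $|Y|$.

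A \emph{$\kappa$-system} in $M$ is a configuration of one of the following two types.
\begin{itemize}
\item[(B)] Distinct points $x_\gamma$, $\gamma<\kappa$, and numbers $r_\gamma>R(x_\gamma)$ such that $r_\alpha+r_\beta\leq d(x_\alpha,x_\beta)$ for $\alpha\neq\beta$.
\item[(P)] Disjoint pairs $\{x_\gamma,y_\gamma\}$, $\gamma<\kappa$, and a real function $r\leq R$ on their union $V$ such that $r(u)+r(v)\leq d(u,v)$ for all distinct $u,v\in V$, with equality on each pair $\{x_\gamma,y_\gamma\}$.
\end{itemize}
Type (B) comes from \cite[Lemma 3.3]{DMQR}. Functions like those we attach to type (P) appear in \cite{AMRT,DMQR,CJLR}. The function $r$ certifies that finitely many of the pairs always form a perfect matching of minimum weight, a condition studied in \cite{OO}.

\begin{lemma}\label{lem:system}
Let $\kappa$ be infinite. If $M$ has a $\kappa$-system, then $\SA(M)$ contains an isometric copy of every Banach space with a boundary of size at most $\kappa$.
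\end{lemma}

\begin{proof}
We first find functions $f_\gamma$ and points $y_\gamma\neq x_\gamma$ such that $f_\gamma(x_\gamma)-f_\gamma(y_\gamma)=d(x_\gamma,y_\gamma)$ and
\begin{equation}\label{eq:sum}
\sum_{\gamma<\kappa}|f_\gamma(u)-f_\gamma(v)|\leq d(u,v)\qquad(u,v\in M).
\end{equation}

For type (B), choose $y_\gamma\neq x_\gamma$ with $t_\gamma=d(x_\gamma,y_\gamma)<r_\gamma$ and put $f_\gamma=\max\{0,t_\gamma-d(\cdot,x_\gamma)\}$. These functions are $1$-Lipschitz and have disjoint supports. If $f_\alpha(u)$ and $f_\beta(v)$ are positive and $\alpha\neq\beta$, then
$$f_\alpha(u)+f_\beta(v)\leq d(x_\alpha,x_\beta)-d(u,x_\alpha)-d(v,x_\beta)\leq d(u,v).$$
This gives \eqref{eq:sum}.

For type (P), we have $r\geq0$, because $r(x_\gamma)\geq d(x_\gamma,y_\gamma)-R(y_\gamma)\geq0$ and likewise for $y_\gamma$. Put $f_\gamma=r(x_\gamma)\mathbf 1_{\{x_\gamma\}}-r(y_\gamma)\mathbf 1_{\{y_\gamma\}}$ and extend $r$ by zero to $M$. For $u\neq v$, the sum in \eqref{eq:sum} is at most $r(u)+r(v)\leq d(u,v)$.

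Now let $\{b_\gamma:\gamma<\kappa\}$ be a boundary of $Y$, and let $Sy=\sum_\gamma b_\gamma(y)f_\gamma$ pointwise. By \eqref{eq:sum}, $\|Sy\|\leq\|y\|$. It also follows from \eqref{eq:sum} that $f_\alpha(x_\gamma)=f_\alpha(y_\gamma)$ for $\alpha\neq\gamma$. So the slope of $Sy$ at $(x_\gamma,y_\gamma)$ is $|b_\gamma(y)|$, which equals $\|y\|$ for some $\gamma$.
\end{proof}

The next lemma is the usual first step in the proof of the Erd\H os--Rado theorem \cite{ER}.

\begin{lemma}\label{lem:ER}
Let $\lambda$ be infinite and let $X$ be a metric space with $|X|>2^\lambda$. There are distinct points $x_\alpha\in X$ and numbers $\ell_\alpha$, $\alpha<\lambda^+$, such that $d(x_\alpha,x_\beta)=\ell_\alpha$ whenever $\alpha<\beta$.
\end{lemma}

\begin{proof}
A set of size $2^\lambda$ has $2^\lambda$ subsets of size at most $\lambda$, and each of these carries at most $2^\lambda$ real functions. Closing off in $\lambda^+$ steps, we obtain $N\subseteq X$ of size $2^\lambda$ with this property: if $A\subseteq N$, $|A|\leq\lambda$ and $z\in X\setminus A$, then some $x\in N\setminus A$ has the same distances to the points of $A$ as $z$. Fix $z\in X\setminus N$ and choose $x_\beta$ recursively in this way, with $A=\{x_\alpha:\alpha<\beta\}$. Put $\ell_\alpha=d(x_\alpha,z)$.
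\end{proof}

\section{Main results}\label{sec:main}

For $0<t\leq1$, consider the graph on $M$ given by
$$G_t=\bigl\{\{u,v\}:u\neq v,\ d(u,v)<t\,(R(u)+R(v))\bigr\}.$$
It is empty for $t\leq1/2$, and both ends of any edge have $R>0$. We begin with the dichotomy behind parts (a) and (c).

\begin{proposition}\label{prop:dichotomy}
Let $M$ be infinite, and let $\kappa$ be either $\aleph_0$ or an uncountable cardinal such that $|M|>\lambda^{\aleph_0}$ for all $\lambda<\kappa$. Then $M$ has a $\kappa$-system or $G_1$ has a matching of size $\kappa$.
\end{proposition}

\begin{proof}
Suppose that both conclusions fail. Outside a cover of $G_1$ of size less than $\kappa$ we have $d(u,v)\geq R(u)+R(v)$. There, $\kappa$ disjoint pairs with equality would form a system of type (P) with $r=R$. Hence there is $C\subseteq M$ with $|C|<\kappa$ and
\begin{equation}\label{eq:strict}
d(u,v)>R(u)+R(v)\qquad\text{for all distinct }u,v\in M\setminus C.
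\end{equation}
For $n\geq 1$, let $F_n$ be a maximal subset of $\{x:R(x)<1/n\}$ whose points are at mutual distance at least $4/n$. With radii $1/n$ it is a system of type (B), so $|F_n|<\kappa$.

We claim that $\sup_n|F_n|<\kappa$. Otherwise $\kappa=\sup_j\kappa_j$ for a sequence of cardinals $0<\kappa_j<\kappa$. Call a sequence of sets $H_n\subseteq F_n$ \emph{large} if $\sup_n|H_n|=\kappa$, and start with $H_n=F_n$. At step $j$, choose $m$ with $|H_m|\geq2\kappa_j$, and split $H_m$ into two sets $P_0,P_1$ of size at least $\kappa_j$. The sets $U_i=\bigcup_{x\in P_i}B(x,2/m)$ are disjoint, so for some $i\in\{0,1\}$ we have $\sup_{n>m}|H_n\setminus U_i|=\kappa$. Keep the points of $P_i$, with radius $1/m$. Continue with the large sequence whose terms are $H_n\setminus U_i$ for $n>m$ and are empty for $n\leq m$. A point kept later has radius less than $1/m$ and is at distance at least $2/m$ from $P_i$. So the points kept form a $\kappa$-system of type (B), and this contradiction proves the claim.

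Thus $\lambda=\sup_n|C\cup F_n|<\kappa$. Given $x\in M\setminus C$ and $n$, choose $y\neq x$ with $d(x,y)<R(x)+1/n$. If $y\notin C$, then $R(y)<1/n$ by \eqref{eq:strict}, so $y$ is within $4/n$ of a point of $F_n$. In either case there is $z_n(x)\in C\cup F_n$ with
$$d(x,z_n(x))<R(x)+5/n.$$
By \eqref{eq:strict}, distinct points $x,x'\in M\setminus C$ satisfy $z_n(x)=z_n(x')$ for only finitely many $n$. If $\lambda$ is finite, the pigeonhole principle gives $|M\setminus C|\leq\lambda$, so $M$ is finite. If $\lambda$ is infinite, then $\kappa$ is uncountable and $|M|\leq\lambda^{\aleph_0}$. Both are excluded by hypothesis.
\end{proof}

To use the second alternative, we take the two-point functions of \cite[Lemma 3.5]{AMRT}. Given a matching $e_\gamma=\{x_\gamma,y_\gamma\}$, $\gamma<\kappa$, in $G_1$, with union $V$, put
$$\rho_\gamma=\frac{d(x_\gamma,y_\gamma)}{R(x_\gamma)+R(y_\gamma)}<1,\qquad r(u)=\rho_\gamma R(u)\quad(u\in e_\gamma).$$
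For $a\in\ell_\infty(\kappa)$, let $Ta$ take the value $a_\gamma r(x_\gamma)$ at $x_\gamma$, the value $-a_\gamma r(y_\gamma)$ at $y_\gamma$, and $0$ outside $V$. Its slope at $(x_\gamma,y_\gamma)$ is $|a_\gamma|$. Put $q(u)=\rho_\gamma|a_\gamma|$ for $u\in e_\gamma$ and $q(u)=0$ for $u\notin V$. Then $|Ta(u)|=q(u)R(u)$, so
\begin{equation}\label{eq:q}
\frac{|Ta(u)-Ta(v)|}{d(u,v)}\leq q(u)+q(v),\qquad\text{and}\qquad q(u)<\|a\|\ \text{ if }a\neq0.
\end{equation}

We shall choose the matching near the threshold
$$t_*=\inf\{t\in(0,1]:G_t\text{ has a matching of size }\kappa\}\in[1/2,1].$$
There are numbers $t<t_*\leq s\leq1$, arbitrarily close to $t_*$, such that $G_s$ has a matching of size $\kappa$ and $G_t$ has a cover of size less than $\kappa$; if $t_*=1$, take $s=1$. If all the $e_\gamma$ lie in $G_s$ and avoid a cover of $G_t$, then
\begin{equation}\label{eq:st}
r(u)+r(v)\leq s\,(R(u)+R(v))\leq\frac st\,d(u,v)\qquad(u,v\in V,\ u\neq v).
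\end{equation}
Together with \eqref{eq:q}, this gives $\|a\|\leq\|Ta\|\leq(s/t)\|a\|$.

Finally, every Lipschitz function $f$ has a \emph{maximizing sequence}: a sequence $(u_k,v_k)$ at which its slopes tend to $\|f\|$, and such that each of $(u_k)$ and $(v_k)$ is constant or injective. If $f\notin\SA(M)$, at least one of the two is injective.

\begin{theorem}\label{thm:c0}
Let $M$ and $\kappa$ be as in Proposition \ref{prop:dichotomy}, and let $\eps>0$. Then $\SA(M)$ contains a $(1+\eps)$-isomorphic copy of $c_0(\kappa)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dichotomy} and Lemma \ref{lem:system}, we may assume that $G_1$ has a matching of size $\kappa$. Choose one that satisfies \eqref{eq:st} with $s/t\leq1+\eps$. Let $a\in c_0(\kappa)$ be non-zero. Then $q$ tends to $0$ along every injective sequence, so $\sup q<\|a\|$. If $Ta\notin\SA(M)$, applying \eqref{eq:q} to a maximizing sequence gives $\|Ta\|\leq\sup q<\|a\|$, which is false.
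\end{proof}

For polyhedral spaces the coefficients no longer tend to zero. We compensate by weighting the boundary, as in Fonf's renormings, and by making the distances converge faster than the weights.

\begin{theorem}\label{thm:poly}
Let $M$ be infinite, let $Y$ be a Banach space with a countable boundary, and let $\eps>0$. Then $\SA(M)$ contains a $(1+\eps)^2$-isomorphic copy of $Y$.
\end{theorem}

\begin{proof}
As before, we may assume that $G_1$ has an infinite matching, and we take $\kappa=\aleph_0$. Choose an increasing sequence $t_n\to t_*$ and a non-increasing sequence $s_n\to t_*$ in $(0,1]$, with $s_1\leq(1+\eps)t_1$, such that each $G_{s_n}$ has an infinite matching. Fix a finite cover of each $G_{t_n}$. Pick disjoint edges $e_n=\{x_n,y_n\}\in G_{s_n}$ so that $e_n$ avoids the covers of $G_{t_1},\dots,G_{t_n}$. By \eqref{eq:st},
\begin{equation}\label{eq:tail}
r(u)+r(v)\leq\frac{s_n}{t_n}\,d(u,v)\qquad\text{for distinct }u,v\in\bigcup_{m\geq n}e_m.
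\end{equation}
This property passes to subsequences of $(e_n)$. For each $u\in V$, the four sequences
\begin{equation}\label{eq:four}
\frac1{d(u,x_n)},\qquad\frac{r(x_n)}{d(u,x_n)},\qquad\frac1{d(u,y_n)},\qquad\frac{r(y_n)}{d(u,y_n)}
\end{equation}
are defined for large $n$ and are bounded. By a diagonal argument, we may assume that for every $u\in V$ each of them converges, with error $O(4^{-n})$. The implied constant may depend on $u$.

List a countable boundary of $Y$ as $(b_n)$, repeating each element infinitely often. For $y\in Y$ put
$$a_n=(1+\eps2^{-n})\,b_n(y),\qquad Sy=Ta.$$
Let $\|y\|=1$. Each of the equalities $b_n(y)=1$ and $b_n(y)=-1$ holds for infinitely many $n$. Hence $\limsup|a_n|=1<\|a\|\leq1+\eps$, and $1<\|Sy\|\leq(1+\eps)^2$.

Suppose that $f=Sy$ is not in $\SA(M)$, and let $(u_k,v_k)$ be a maximizing sequence. Since $\limsup|a_n|<\|a\|$, \eqref{eq:q} gives $\sup q<\|a\|\leq\|f\|$. It also shows that the slope at a pair with a point outside $V$ is at most $\sup q$. So $u_k,v_k\in V$ for large $k$. If both sequences were injective, \eqref{eq:tail} would give $\|f\|\leq1$. We may therefore assume that $u_k=u\in V$ for all $k$ and that $(v_k)$ is injective. We also assume that infinitely many $v_k$ belong to $\{x_n:n\geq1\}$; the other case is symmetric.

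Let $\alpha$ and $\beta$ be the limits of the first two sequences in \eqref{eq:four}. Then
$$\|f\|\leq\alpha|f(u)|+\beta.$$
Since $\alpha|f(u)|\leq|f(u)|/R(u)=q(u)<\|f\|$, we have $\beta>0$. For infinitely many $n$ we have both $|b_n(y)|=1$ and $f(x_n)f(u)\leq0$. For these $n$, the slope of $f$ at $(u,x_n)$ is
$$\frac{|f(u)|+(1+\eps2^{-n})\,r(x_n)}{d(u,x_n)}=\alpha|f(u)|+\beta+\eps\beta2^{-n}+O(4^{-n}).$$
This exceeds $\|f\|$ when $n$ is large, a contradiction.
\end{proof}

We turn to isometric copies in uncountable spaces. Given $X\subseteq M$ and $k\colon X\to\mathbb R$, say that $(X,k)$ is \emph{rich} if the graph
$$\bigl\{\{u,v\}\subseteq X:u\neq v,\ d(u,v)\leq k(u)+k(v)\bigr\}$$
has an uncountable matching. In the construction of a system of type (P), $k$ will be an upper bound for the values of $r$ still to be chosen. The following lemma is the inductive step.

\begin{lemma}\label{lem:step}
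If $(X,k)$ is rich, then there are distinct $x,y\in X$, numbers $r(x)\leq k(x)$ and $r(y)\leq k(y)$ with $r(x)+r(y)=d(x,y)$, and a rich $(X',k')$ such that $X'\subseteq X\setminus\{x,y\}$, $k'\leq k$ on $X'$, and
$$r(z)+k'(v)\leq d(z,v)\qquad(z\in\{x,y\},\ v\in X').$$
\end{lemma}

\begin{proof}
Suppose not. Restricting $X$ to the union of a suitable uncountable matching, we may assume that $k$ is bounded above. Then $\tau=\sup\{t\geq0:(X,k-t)\text{ is rich}\}$ is finite. After deleting a countable set from $X$, we have
$$c(u,v):=d(u,v)-k(u)-k(v)+2\tau\geq0\qquad\text{for all distinct }u,v\in X.$$
If $\tau=0$, any pair with $c(x,y)=0$ satisfies the conclusion, with $r=k$ and $k'=k$. So $\tau>0$, and after multiplying $d$ and $k$ by a constant we may assume that $\tau=20$. By the definition of $\tau$, the pairs with $c\leq1$ contain an uncountable matching. Writing $r=k-20+w$ and $k'=k-20+w'$, we see that the failure of the lemma has the following consequence.
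\begin{itemize}
\item[(F)] Let $x,y\in X$ be distinct, and let $w(x),w(y)\leq20$ be numbers with $w(x)+w(y)=c(x,y)$. On $X\setminus\{x,y\}$ put
$$w'(v)=\min\{20,\ c(x,v)-w(x),\ c(y,v)-w(y)\}.$$
Then the graph of pairs with $c(a,b)\leq w'(a)+w'(b)$ has a countable cover.
\end{itemize}

\medskip
\underline{Step 1: a four-point inequality.} Call a pair \emph{short} if $c\leq6$ on it. For a short pair $\{x,y\}$, let $C(x,y)$ be the countable set consisting of $x$, $y$ and the covers given by (F) for $w(x)=s$ and $w(y)=c(x,y)-s$, where $s$ runs through the rationals in $(-8,14)$. Let $\{a,b\}$ be a short pair disjoint from $C(x,y)$, and put
$$\Sigma_1=c(x,a)+c(y,b),\qquad\Sigma_2=c(x,b)+c(y,a).$$
We claim that
\begin{equation}\label{eq:star}
\min\{\Sigma_1,\Sigma_2\}\leq c(x,y)+c(a,b),\quad\text{with strict inequality if }\Sigma_1\neq\Sigma_2.
\end{equation}
If this fails, then $c(x,y)+c(a,b)$ is at most $\min\{\Sigma_1,\Sigma_2\}$ and is less than $(\Sigma_1+\Sigma_2)/2$. Put
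\begin{align*}
s_-&=c(x,y)-\tfrac12\bigl(c(y,a)+c(y,b)-c(a,b)\bigr),\\
s_+&=\tfrac12\bigl(c(x,a)+c(x,b)-c(a,b)\bigr).
\end{align*}
Then $s_-<s_+$, $s_-\leq9$ and $s_+\geq-3$. So there is a rational $s\in(s_-,s_+)\cap(-8,14)$. For this $s$, the number $w'(a)+w'(b)$ is the minimum of nine sums. The five sums involving the term $20$ are at least $6$. Two others are $\Sigma_1-c(x,y)$ and $\Sigma_2-c(x,y)$. The last two are at least $c(a,b)$ because $s_-<s<s_+$. Hence $c(a,b)\leq w'(a)+w'(b)$, so $\{a,b\}$ meets $C(x,y)$. This contradiction proves \eqref{eq:star}.

Choose recursively disjoint pairs $e_\xi\subseteq X$, $\xi<\omega_1$, on which $c\leq1$, so that $e_\xi$ avoids $C(x,y)$ for every short pair $\{x,y\}\subseteq\bigcup_{\zeta<\xi}e_\zeta$. Let $Z$ be their union, and write $u\prec v$ if $u\in e_\zeta$ and $v\in e_\xi$ with $\zeta<\xi$. Then \eqref{eq:star} holds for all short pairs $\{x,y\},\{a,b\}\subseteq Z$ with $x,y\prec a,b$.

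\medskip
\underline{Step 2: a forbidden configuration.} We show that there are no disjoint sets $P,Q\subseteq Z$ and numbers $\theta\geq0$, $\delta>0$ with $\theta+2\delta\leq6$ such that:
\begin{enumerate}
\item[(i)] $c\geq\theta$ on $P\times Q$;
\item[(ii)] there are uncountably many disjoint pairs $\{p,q\}$ with $p\in P$, $q\in Q$ and $c(p,q)\leq\theta+\delta$;
\item[(iii)] $c(p,p')+c(q,q')>2\theta+4\delta$ whenever $p\prec p'$ in $P$ and $q\prec q'$ in $Q$.
\end{enumerate}
Otherwise, take pairs $\{p_\xi,q_\xi\}$, $\xi<\omega_1$, as in (ii), with $p_\xi,q_\xi\prec p_\zeta,q_\zeta$ for $\xi<\zeta$. By \eqref{eq:star} and (iii), $c(p_\xi,q_\zeta)+c(p_\zeta,q_\xi)\leq2\theta+2\delta$. By (i), $c(p_\xi,q_\zeta)\leq\theta+2\delta$ for all $\xi,\zeta$, so all these pairs are short. Applying \eqref{eq:star} and (iii) to them, we obtain
\begin{equation}\label{eq:monge}
c(p_\xi,q_{\zeta'})+c(p_{\xi'},q_\zeta)<c(p_\xi,q_\zeta)+c(p_{\xi'},q_{\zeta'})\qquad(\xi,\zeta<\xi',\zeta').
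\end{equation}
Put $D(\xi,\zeta)=c(p_\xi,q_\zeta)-c(p_0,q_\zeta)-c(p_\xi,q_0)$, and let $\xi<\zeta<\xi',\zeta'$. Use \eqref{eq:monge} first with the indices $(\xi,0)$ and $(\xi',\zeta)$, and then with $(0,\zeta)$ and $(\xi',\zeta')$. This gives
$$D(\xi,\zeta)<D(\xi',\zeta)<D(\xi',\zeta').$$
So $D(\xi,\xi+1)$ is strictly increasing as $\xi$ runs through the countable limit ordinals. This is impossible in $\mathbb R$.

\medskip
\underline{Step 3: making all pairs short.} We show that, for each $x\in Z$, we have $c(x,v)\leq5$ for all but countably many $v\in Z$. Otherwise there is an uncountable $Q\subseteq Z$, meeting each $e_\xi$ at most once, such that $x\prec q$ and $c(x,q)>5$ for all $q\in Q$. Let $q\prec q'$ in $Q$. If $\{q,q'\}$ is short, then \eqref{eq:star}, applied to it and to the pair $e_\xi$ containing $x$, gives $c(q,q')>4$. If it is not short, the same inequality is trivial. Let $P$ consist of the other points of the pairs $e_\xi$ that meet $Q$. Then (i)--(iii) hold with $\theta=0$ and $\delta=1$, contrary to Step 2.

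We can therefore choose a $\prec$-increasing $\omega_1$-sequence in $Z$ on whose range $Z_0$ we have $c\leq5$.

\medskip
\underline{Step 4: differences of distances.} We show that, for $x,x'\in Z_0$, the function $c(x,\cdot)-c(x',\cdot)$ is constant on $Z_0$ outside a countable set. Put $\Phi(v)=(c(x,v),c(x',v))\in\mathbb R^2$. For all but countably many $v\in Z_0$, every neighbourhood of $\Phi(v)$ has uncountable preimage in $Z_0$. So, if the assertion fails, there are two points $(\alpha,\alpha')$ and $(\beta,\beta')$ with this property such that
$$\Delta=(\beta-\beta')-(\alpha-\alpha')>0.$$
Fix $0<\delta<\min\{\Delta/8,1/2\}$. Let $P$ be the set of $v\in Z_0$ with $x,x'\prec v$ for which $\Phi(v)$ is within $\delta$ of $(\alpha,\alpha')$ in each coordinate. Define $Q$ in the same way from $(\beta,\beta')$. These sets are uncountable and disjoint.

Let $\theta\in[0,5]$ be the infimum of those $t$ for which the pairs joining $P$ to $Q$ with $c\leq t$ contain an uncountable matching. After deleting countably many points, (i) and (ii) hold. Fix $p_*\in P$ and $q_*\in Q$, and delete from $P$ and $Q$ the countably many points that do not come after both. For $q\prec q'$ in $Q$, apply \eqref{eq:star} to $\{x,p_*\}$ and $\{q,q'\}$. For $p\prec p'$ in $P$, apply it to $\{x',q_*\}$ and $\{p,p'\}$. We get
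$$c(q,q')\geq\theta+\beta-\alpha-2\delta,\qquad c(p,p')\geq\theta+\alpha'-\beta'-2\delta.$$
The sum of these bounds is $2\theta+\Delta-4\delta>2\theta+4\delta$. So (iii) holds as well, contrary to Step 2.

\medskip
\underline{Step 5: conclusion.} Fix $z\in Z_0$ and put $g=c(z,\cdot)$. By Step 4, there are a $\prec$-increasing sequence $(v_\xi)_{\xi<\omega_1}$ in $Z_0\setminus\{z\}$ and numbers $m_\xi$ such that
$$c(v_\xi,v_\zeta)=g(v_\xi)+g(v_\zeta)+m_\xi\qquad(\xi<\zeta).$$
For $0<\xi<\zeta$, inequality \eqref{eq:star} for $\{v_0,v_\xi\}$ and $\{v_\zeta,v_{\zeta+1}\}$ reads $m_\xi\leq m_\zeta$. A non-decreasing $\omega_1$-sequence of reals is eventually constant, say equal to $m$. Hence, on an uncountable set $W\subseteq Z_0$,
$$c(u,v)=w(u)+w(v),\qquad\text{where }w=g+m/2.$$
Since $0\leq c\leq5$ on $W$, the function $w$ is negative at no more than one point of $W$, and so $w\leq5$ on $W$. Apply (F) to any two points $x,y\in W$ and the numbers $w(x),w(y)$. Then $w'=w$ on $W\setminus\{x,y\}$, so the graph in (F) contains every pair from this uncountable set. It has no countable cover, a contradiction.
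\end{proof}

\begin{theorem}\label{thm:uncountable}
Every uncountable metric space $M$ has an $\aleph_0$-system.
\end{theorem}

\begin{proof}
If $(M,R)$ is rich, apply Lemma \ref{lem:step} repeatedly, starting from $(M,R)$. The pairs and the numbers obtained form a system of type (P).

Otherwise $d(u,v)>R(u)+R(v)$ for all distinct $u,v$ in some uncountable set $X_0$. Choose recursively points $x_n\in X_{n-1}$, a decreasing sequence of numbers $\delta_n>0$, and uncountable sets $X_n\subseteq X_{n-1}\setminus\{x_n\}$ such that
$$d(x_n,v)\geq R(x_n)+R(v)+2\delta_n\qquad(v\in X_n).$$
The points $x_n$, with radii $R(x_n)+\delta_n$, form a system of type (B).
\end{proof}

In larger spaces we can find longer systems.

\begin{theorem}\label{thm:large}
If $\lambda$ is infinite and $|M|>2^\lambda$, then $M$ has a $\lambda^+$-system.
\end{theorem}

\begin{proof}
The function $R$ takes a constant value $R_0$ on some set of size greater than $2^\lambda$. Choose $x_\alpha$ and $\ell_\alpha$ by applying Lemma \ref{lem:ER} to this set. If $\ell_\alpha>2R_0$ for $\lambda^+$ indices, then for some $n$ we have $\ell_\alpha\geq2R_0+2/n$ for $\lambda^+$ indices. The corresponding points, with radii $R_0+1/n$, form a system of type (B). So we may assume that $\ell_\alpha\leq2R_0$ for all $\alpha$.

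Call a set of indices \emph{big} if it has size $\lambda^+$. There is $s\leq R_0$ such that both $\{\alpha:\ell_\alpha\leq2s\}$ and $\{\alpha:\ell_\alpha\geq2s\}$ are big. Indeed, let $t_0$ be the infimum of those $t$ for which $\{\alpha:\ell_\alpha\leq t\}$ is big. If the infimum is attained, take $2s=t_0$. If not, take $2s=t_0+1/n$ with $n$ large.

Choose indices $\alpha_\gamma<\beta_\gamma$, $\gamma<\lambda^+$, with $\beta_\gamma<\alpha_{\gamma'}$ for $\gamma<\gamma'$ and $\ell_{\alpha_\gamma}\leq2s\leq\ell_{\beta_\gamma}$. Put
$$r(x_{\alpha_\gamma})=\ell_{\alpha_\gamma}-s,\qquad r(x_{\beta_\gamma})=s.$$
For every chosen index $\alpha$ we have $r(x_\alpha)\leq s\leq R_0$ and $r(x_\alpha)\leq\ell_\alpha-s$. Hence $r(x_\alpha)+r(x_\beta)\leq\ell_\alpha=d(x_\alpha,x_\beta)$ for chosen indices $\alpha<\beta$, with equality for $(\alpha_\gamma,\beta_\gamma)$. This is a system of type (P).
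\end{proof}

\begin{proof}[Proof of the Main Theorem]
Separable polyhedral spaces have countable boundaries, and $|M|\geq\dens M$. So (a) follows from Theorem \ref{thm:poly} and (c) from Theorem \ref{thm:c0}. Parts (b) and (d) follow from Lemma \ref{lem:system}, together with Theorems \ref{thm:uncountable} and \ref{thm:large} respectively.
\end{proof}

The next example completes the proof of Corollary \ref{cor:card}. It also shows that the bound in (d) is optimal for $\lambda=\aleph_0$.

\begin{proposition}\label{prop:tree}
Let $\kappa$ be uncountable and $\mu$ infinite, and suppose that $\mu\leq\lambda^{\aleph_0}$ for some $\lambda<\kappa$. There is a uniformly discrete (hence complete) metric space $M$ of density $\mu$ such that $\SA(M)$ contains no isomorphic copy of $c_0(\kappa)$.
\end{proposition}

\begin{proof}
We may assume that $\lambda$ is infinite. Take $A\subseteq\lambda^{\mathbb N}$ of size $\mu$, and let $N$ be the set of finite initial segments of its elements. Then $|N|\leq\min\{\lambda,\mu\}$. For $x\in A$ and $n\geq0$, join $x$ to $x|_n$ by an edge of length $1+2^{-n}$. Give $M=A\cup N$ the path metric, with the empty sequence as base point.

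Distinct points of $M$ are at distance greater than $1$, and $d(x,x|_n)\to1$ for $x\in A$. Two distinct elements of $A$ have only finitely many common initial segments, so their distance is greater than $2$. Let $f\in\Lip(M)$ be non-zero and vanish on $N$, and put $m=\sup_A|f|$. By the preceding facts, $\|f\|=m$ and every slope of $f$ is less than $m$. Thus $f\notin\SA(M)$.

Now let $S\colon c_0(\kappa)\to\Lip(M)$ be a bounded operator with range in $\SA(M)$. Each functional $a\mapsto(Sa)(t)$, $t\in N$, depends on countably many coordinates. As $|N|\leq\lambda<\kappa$, the image of some unit vector vanishes on $N$. That image must be zero, so $S$ is not injective.
\end{proof}

The number $\eps$ cannot be removed from (a), by \cite[Theorem 4.1]{DMQR}. The next example, with $\kappa=\mathfrak c^{++}$, shows that it cannot be removed from (c) either. With $\kappa=\lambda^+$, it shows that the bound in (d) is optimal for every regular $\lambda$ with $2^\lambda=\lambda^+$.

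\begin{proposition}
If $\kappa$ is the successor of an infinite regular cardinal, there is a uniformly discrete metric space $M$ of density $\kappa$ such that $\SA(M)$ contains no isometric copy of $c_0(\kappa)$.
\end{proposition}

\begin{proof}
By a theorem of Todor\v cevi\'c \cite{Tod}, there is a map $h\colon[\kappa]^2\to\{1,2,\dots\}$ that takes every value on the pairs from each subset of size $\kappa$. Let $M=\kappa$, with $d(u,v)=1+1/h(u,v)$ for $u\neq v$.

Suppose that $f_\gamma\in\SA(M)$, $\gamma<\kappa$, is isometrically equivalent to the basis of $c_0(\kappa)$, with $f_\gamma(0)=0$. Then \eqref{eq:sum} holds. Passing to a subfamily of size $\kappa$, we may assume that every $f_\gamma$ attains its norm at two points at the same distance $1+1/n$. One of these points, say $x_\gamma$, satisfies $|f_\gamma(x_\gamma)|\geq(1+1/n)/2$.

For each $\beta$, the set $\{\alpha:|f_\alpha(x_\beta)|>1/(4n)\}$ is finite by \eqref{eq:sum}. Hajnal's free set theorem \cite{Haj} says that, when a finite subset of an uncountable cardinal $\kappa$ is assigned to each $\beta<\kappa$, there is $\Gamma\subseteq\kappa$ of size $\kappa$ such that no element of $\Gamma$ lies in the set assigned to another. For distinct $\alpha,\beta\in\Gamma$, \eqref{eq:sum} now gives $d(x_\alpha,x_\beta)\geq1+1/(2n)$. So $h\leq2n$ on the pairs from a set of size $\kappa$, a contradiction.
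\end{proof}

\begin{remark}
If $\SA(M)$ contains an isometric copy of $c_0$, then the Lipschitz-free space $\mathcal F(M)$ contains a $1$-complemented isometric copy of $\ell_1$ \cite[Proposition 3.9]{CJLR}. By (b), this holds for every uncountable $M$. C\'uth and Johanis \cite{CJ} proved it when the completion of $M$ has a cluster point, and it fails for some countable $M$ \cite{OO}.
\end{remark}

\begin{remark}
Kadets and Rold\'an \cite{KR} asked whether their restriction on subspaces persists when $M$ has the \emph{small ball property}: for each $\eps>0$, $M$ is covered by a sequence of balls whose radii are less than $\eps$ and tend to $0$. It does not, at least when $M$ is not required to be complete. Let $(z_n)$ be dense in $\ell_2$ and put $M=\bigcap_k\bigcup_nB(z_n,2^{-n-k})$. This dense $G_\delta$ set has the small ball property, and $M-M=\ell_2$ by Baire's theorem. So the restrictions to $M$ of the continuous linear functionals form an isometric copy of $\ell_2$ in $\SA(M)$.
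\end{remark}

\begin{remark}
Corollary \ref{cor:card} concerns only the spaces $c_0(\kappa)$. We do not know whether $\SA(M)$ contains some non-separable closed subspace whenever $M$ is complete and $\aleph_0<\dens M\leq\mathfrak c$. Without completeness the answer is negative. Give the edges at level $n$ of the infinite binary tree length $2^{-n}$, complete the resulting metric tree, and attach a segment of length $1$ at the end of each infinite branch. Let $M$ consist of the vertices of the binary tree and the tips of these segments, so that $\dens M=\mathfrak c$. The arc between any two points of $M$ contains an edge of the binary tree, and a function that attains its norm at the two points also attains it on that edge. Hence every closed subspace contained in $\SA(M)$ has a countable boundary and is separable.
\end{remark}

\end{document}
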